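\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\title[Dirac damping in two and three dimensions]{Completeness of root vectors
for the wave equation with Dirac damping in two and three dimensions}
\author{Claude}
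\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on a bounded Lipschitz domain in $\R^2$ or $\R^3$
with a damping $\alpha\mu$, where $\alpha\in\C$ and $\mu$ is a measure with
bounded density on the boundary or on interior Lipschitz hypersurfaces. The
constant $\alpha$ is called critical if the root vectors of the wave operator
are not complete. We prove that the critical constants are real and form a set
of Hausdorff dimension zero. No further smoothness, smallness or ellipticity is
assumed. For constant damping on the boundary of a polygon, we find all critical
constants. They are the numbers $\pm\sin(m\omega/2)$, where $\omega$ is an angle
of the polygon, $m$ is odd and $0<m\omega<\pi$, together with $\pm1$ if the
polygon is an equilateral triangle.
\end{abstract}

\maketitle

\section{Introduction}

Bamberger, Rauch and Taylor \cite{BRT} described a finger resting on a vibrating
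string by a friction term concentrated at one point. For a membrane or a room
$\Omega\subset\R^d$, the corresponding equation is
\begin{equation}\label{wave}
u_{tt}-\Delta u+\alpha\mu\,u_t=0,
\end{equation}
where the measure $\mu$ is carried by curves or surfaces. Damping on interior
curves was studied by Jaffard, Tucsnak and Zuazua \cite{JTZ}. If $\mu$ lies on
$\partial\Omega$ and has density $\gamma$, then \eqref{wave} stands for the
impedance condition $\partial_\nu u+\alpha\gamma u_t=0$. Any solution of
\eqref{wave} by normal modes presupposes that the modes span the energy space.
We call $\alpha$ \emph{critical} if they do not.

On an interval the answer is known. Cox and Henrot \cite{CH} obtained a Riesz
basis of root vectors for rational positions of the damper and positive
$\alpha\ne2$. Ku\v{c}era \cite{Ku} proved that, for every position, the critical
constants are exactly $\pm2$, and that they are $\pm n$ on an equilateral star
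graph with $n$ edges. The values $\pm n$ had appeared in the work of
Krej\v{c}i\v{r}\'ik and Royer \cite{KR} on non-compact stars. Completeness in
\cite{CH,Ku} comes from the Liv\v{s}ic trace criterion, which applies because a
point damper has rank one.

In higher dimensions, damping on a hypersurface is too strong for both the
Liv\v{s}ic criterion and the theorem of Keldysh, which covers bounded damping
functions \cite[Ch.~V]{GK}. There remains Agmon's method \cite{Ag}, which needs
resolvent bounds along sufficiently many rays. For smooth boundary damping such
bounds follow from ellipticity with a parameter, provided that $\alpha\gamma$
never equals $1$. The role of this value goes back to Majda's work on
disappearing solutions \cite{Maj}. If $\alpha\gamma=1$ at a single point,
ellipticity fails on every ray of the left half-plane, so a variable coefficient
excludes a whole interval of values of $\alpha$. Boundary damping in Lipschitz
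domains was investigated by Andronova and Kopachevskii \cite{AK}. For a version
with an operator coefficient, Andronova and Voytitskiy \cite{AV} gave sufficient
conditions for an Abel--Lidskii basis in $L^2(\Omega)$ and found critical values
in one- and two-dimensional model problems. We know of no completeness theorem
that covers real damping of arbitrary strength on general Lipschitz
hypersurfaces.

This paper proves such a theorem for $d=2$ and $d=3$: the root vectors are
complete for all $\alpha$ outside a real set of Hausdorff dimension zero. As in
the work of Pham The Lai and Robert \cite{PR}, we use the real axis as an extra
ray in the Phragm\'en--Lindel\"of principle. Here it may contain infinitely many
eigenvalues, but self-adjointness gives sufficient bounds for most $\alpha$. In
three dimensions the available growth bound is exactly of the borderline order
for a quadrant. We improve it by showing that the single layer operator of a
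rectifiable measure is almost dissipative, and then using potential theory in
the variable $\alpha$.

We also determine the critical set for constant damping on the boundary of any
polygon. It is governed by the corners, each of which absorbs certain waves
completely. The value $\alpha=1$, which is critical at the end of a string,
turns out to be critical only for the equilateral triangle. This part builds on
Ursell's edge waves \cite{Ur} and on the theory of Robin Laplacians in sectors
and polygons \cite{KMZ,KOP,Pan}.

Section~\ref{S:results} contains the definitions and the main results. In
Section~\ref{S:general} we reduce completeness to the vanishing of certain
entire functions. The general theorem is proved in Section~\ref{S:complete}, and
polygons are treated in Section~\ref{S:polygon}.

\section{The model and main results}\label{S:results}

\subsection{The damped wave equation and the wave operator}
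Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We
impose the Dirichlet condition on a closed, possibly empty, set
$\Gamma\subset\partial\Omega$. Thus $V$ is the closure in $H^1(\Omega)$ of the
restrictions of functions from $C_c^\infty(\R^d\setminus\Gamma)$, and the energy
space is $\mathcal H=V\times L^2(\Omega)$. Inner products are linear in the
first argument.

Throughout, $\mu$ is a non-negative Borel measure on $\overline\Omega$ with
\begin{equation}\label{growth}
\mu(B(x,r))\le C r^{d-1},\qquad x\in\R^d,\quad r>0.
\end{equation}
We call $\mu$ \emph{rectifiable} if it is concentrated on countably many rotated
graphs of Lipschitz functions of $d-1$ variables. The main example is the
surface measure of finitely many Lipschitz hypersurfaces, multiplied by any
bounded measurable $\gamma\ge0$. The hypersurfaces may intersect and may include
$\partial\Omega$.

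By Lemma~\ref{L:trace} below, the trace $\tau\colon V\to L^2(\mu)$ is bounded.
Let $V^*$ be the antidual of $V$ and let $L\colon V\to V^*$ be the operator of
the form $\norm{\nabla u}^2$. The wave operator is
\begin{gather*}
A(\alpha)(u,v)=(v,\,-Lu-\alpha\tau^*\tau v),\\
\dom A(\alpha)=\{(u,v)\in V\times V\mid Lu+\alpha\tau^*\tau v\in L^2(\Omega)\}.
\end{gather*}
It has compact resolvent. We define the \emph{critical set}
\[
\mathcal C=\{\alpha\in\C\mid\text{the root vectors of $A(\alpha)$ are not
complete in }\mathcal H\}.
\]
The map $(u,v)\mapsto(u,-v)$ conjugates $A(\alpha)$ to $-A(-\alpha)$, so
$\mathcal C=-\mathcal C$.

\subsection{The root vectors}

\begin{theorem}\label{T:main}
Let $\Omega$, $\Gamma$ and $\mu$ be as above.
\begin{enumerate}
\item The set $\mathcal C$ is contained in $\R\setminus\{0\}$.
\item If $d=2$, or if $d=3$ and $\mu$ is rectifiable, then $\mathcal C$ has
Hausdorff dimension zero.
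\end{enumerate}
\end{theorem}

In particular, in the situation of (2) the root vectors are complete for almost
every $\alpha>0$. Unlike in one dimension, the critical set need not be finite.
It can even be dense in an interval.

\begin{proposition}\label{P:dense}
Let $0<a<1$ and let $Z\subset[a,1)$ be countable. There is a bounded Lipschitz
domain $\Omega\subset\R^2$ such that $Z\subset\mathcal C$ when
$\Gamma=\emptyset$ and $\mu$ is the arc length on $\partial\Omega$.
\end{proposition}

We do not know whether $\mathcal C$ is always countable, nor whether
Theorem~\ref{T:main} holds for $d\ge4$.

\subsection{The polygonal setting}
Let $\Omega\subset\R^2$ be bounded by a simple closed polygon with interior
angles $\omega_1,\dots,\omega_J\in(0,2\pi)\setminus\{\pi\}$. Take
$\Gamma=\emptyset$ and let $\mu$ be the arc length on $\partial\Omega$. The
boundary condition is then $\partial_\nu u+\alpha u_t=0$. Put
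\[
\mathcal U=\{\pm\sin(m\omega_j/2)\mid 1\le j\le J,\ m=1,3,5,\dots,\
m\omega_j<\pi\}.
\]

\begin{theorem}\label{T:polygon}
If $\Omega$ is not an equilateral triangle, then $\mathcal C=\mathcal U$. For
the equilateral triangle,
$\mathcal C=\mathcal U\cup\{\pm1\}=\{\pm\frac12,\pm1\}$. Moreover, $\alpha>0$ is
critical if and only if some non-zero solution vanishes after a finite time.
\end{theorem}

For example, $\mathcal C=\{\pm1/\sqrt2\}$ for every rectangle, and
$\mathcal C=\{\pm\cos(\pi/J)\}$ for the regular $J$-gon with $J\ge4$.

\section{General properties of the wave operator}\label{S:general}

Since $\mathcal C=-\mathcal C$, we consider $A=A(\alpha)$ only for
$\Re\alpha\ge0$. The letters $C,c$ denote positive constants, and $\Sch_p$ is
the Schatten class.

\subsection{The trace operator}
For $R\ge1$, let $V_R$ be the space $V$ with the norm
\[
\norm u_R^2=R^{-1}\norm{\nabla u}^2+R\norm u^2 .
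\]

\begin{lemma}\label{L:trace}
The restriction of smooth functions extends to an operator
$\tau\colon V_R\to L^2(\mu)$. For all $R\ge1$ and all Borel sets $F$,
\[
\norm\tau\le C,\qquad \norm{1_F\tau}_{\Sch_{2d}}^{2d}\le C\mu(F)R^{d-1}.
\]
\end{lemma}

\begin{proof}
Stein's extension operator \cite[Ch.~VI]{St} is bounded on $L^2$, $H^1$ and
$W^{1,\infty}$. It is therefore bounded in the norm $\norm\cdot_R$ uniformly in
$R$, and we may replace $V$ by $H^1(\R^d)$. By the Fourier transform,
$(1_F\tau)(1_F\tau)^*$ is then given by
\[
R\int_0^\infty \ee^{-tR^2}K_t\dd t,
\]
where $K_t\ge0$ is the operator in $L^2(F,\mu)$ with kernel
$(4\pi t)^{-d/2}\ee^{-|x-y|^2/4t}$. The Schur test and \eqref{growth} give
$\norm{K_t}\le Ct^{-1/2}$. Since $\Tr K_t=(4\pi t)^{-d/2}\mu(F)$,
\[
\norm{K_t}_{\Sch_d}\le\bigl(\norm{K_t}^{d-1}\Tr K_t\bigr)^{1/d}
\le C\mu(F)^{1/d}\,t^{-1+1/(2d)}.
\]
Integration in $t$ gives both estimates.
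\end{proof}

\subsection{The resolvent}
We write the spectral parameter as $-s$ and put
\[
T(s)=L+s^2-\alpha s\,\tau^*\tau\colon V\to V^*.
\]
If $T(s)$ is invertible, so is $A+s$, and $(u,v)=(A+s)^{-1}(f,g)$ is given by
\begin{equation}\label{resolvent}
u=T(s)^{-1}(sf-\alpha\tau^*\tau f-g),\qquad v=f-su .
\end{equation}
For $\psi=(u,v)\in\dom A$ we have
\[
\Re\inner{A\psi}\psi=\Re\inner vu_{L^2}-\Re\alpha\,\norm{\tau v}^2
\le\tfrac12\norm\psi^2,
\]
and $T(-1)$ is coercive. Hence $A-\frac12$ is m-dissipative. In particular, $A$
is densely defined and generates a semigroup. Both $\tau$ and the embedding
$V\subset L^2(\Omega)$ belong to $\Sch_{2d}$, so \eqref{resolvent} shows that
$(A-1)^{-1}\in\Sch_{2d}$.

\begin{lemma}\label{L:disappear}
If $\ee^{tA}\psi=0$ for some $t>0$ and $\psi\ne0$, then $\alpha\in\mathcal C$.
\end{lemma}

\begin{proof}
The bilinear form
\[
[(u,v),(u',v')]=\int_\Omega(uv'+vu')\dd x+\alpha\int uu'\dd\mu
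\]
is bounded and non-degenerate on $\mathcal H$. Since
$[A(u,v),(u',v')]=\int_\Omega(vv'-\nabla u\cdot\nabla u')\dd x$, the operator
$A$ is symmetric for this form, and so is $\ee^{tA}$. The root subspaces have
finite dimension, so every root vector has the form $\ee^{tA}\psi'$. It is
annihilated by the non-zero functional $[\psi,\cdot\,]$.
\end{proof}

\subsection{The characteristic function}
For $s=R\ee^{\ii\theta}$ with $|\theta|<\pi/2$, define the operator
\[
M(s)=s\,\tau(L+s^2)^{-1}\tau^*
\]
in $L^2(\mu)$. It is holomorphic in $s$, and $M(\bar s)=M(s)^*$. The form of
$s^{-1}(L+s^2)$ has real part $\cos\theta\,\norm u_R^2$, so
$s(L+s^2)^{-1}\colon V_R^*\to V_R$ has norm at most $1/\cos\theta$. For $R\ge1$,
$g\in L^2(\mu)$ and $u=s(L+s^2)^{-1}\tau^*g$, we thus have
\begin{equation}\label{range}
\inner{M(s)g}g=\ee^{\ii\theta}R^{-1}\norm{\nabla u}^2
+\ee^{-\ii\theta}R\norm u^2,\qquad \norm u_R\le\frac{C\norm g}{\cos\theta}.
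\end{equation}
For $\theta_0<\pi/2$, let $S(\theta_0)=\{s\mid |s|\ge1,\ |\arg s|\le\theta_0\}$.
By Lemma~\ref{L:trace} and H\"older's inequality, for $s\in S(\theta_0)$,
\begin{equation}\label{Mbounds}
\norm{M(s)}\le C,\qquad
\norm{1_FM(s)}_{\Sch_d}^d+\norm{M(s)1_F}_{\Sch_d}^d\le C\mu(F)^{1/2}|s|^{d-1}.
\end{equation}

We recall the properties of the regularized determinant
\cite[Sec.~XI.9]{DS}. The function $\det_d(1-K)$ is holomorphic in
$K\in\Sch_d$, and it vanishes exactly when $1-K$ is not invertible. The product
$\det_d(1-K)(1-K)^{-1}$ is holomorphic too, and
\begin{gather}
\log\bigl(|{\det}_d(1-K)|\max\{1,\norm{(1-K)^{-1}}\}\bigr)
\le C+C\norm K_{\Sch_d}^d,\label{det1}\\
\log|{\det}_d(1-K)|\ge-C\norm K_{\Sch_d}^d\qquad\text{if }\norm K\le\tfrac23.
\label{det2}
\end{gather}
We set
\[
D(s,\alpha)={\det}_d(1-\alpha M(s)),\qquad
N(s,\alpha)=\max\{1,\norm{(1-\alpha M(s))^{-1}}\},
\]
with $N=\infty$ where $D=0$. For $s\in S(\theta_0)$ and all $\alpha\in\C$,
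\begin{equation}\label{DN}
\log|D|\le\log(|D|N)\le C(1+|\alpha|^d|s|^{d-1}).
\end{equation}
If $g=\alpha M(s)g\ne0$, then $(L+s^2)^{-1}\tau^*g$ is a non-zero element of
$\ker T(s)$, and $-s$ is an eigenvalue of $A$. Hence $D(\cdot,\alpha)$ is not
identically zero. Where $D\ne0$, we have
\[
T(s)^{-1}=G+\alpha s\,G\tau^*(1-\alpha M(s))^{-1}\tau G,\qquad G=(L+s^2)^{-1}.
\]
Together with \eqref{resolvent}, this gives, for fixed $\alpha$,
\begin{equation}\label{RN}
\norm{(A+s)^{-1}}\le C|s|^3N(s,\alpha),\qquad s\in S(\theta_0).
\end{equation}

\subsection{Defect functions}
By a \emph{defect function} we mean a function
\[
\phi(z)=\inner{(A+z-1)^{-1}\psi}\eta,
\]
where $\psi\in\mathcal H$ and $\eta$ is orthogonal to all root vectors. Note
that $z=s+1$. As $\dom A$ is dense, the root vectors are complete if all defect
functions vanish.

\begin{proposition}\label{P:type}
Every defect function is entire, is bounded for $\Re z\le0$, and tends to $0$ as
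$z\to-\infty$ along the real axis. Moreover,
\begin{equation}\label{type}
\log|\phi(z)|\le C(1+|z|)^\kappa,\qquad z\in\C,
\end{equation}
where $\kappa=3/2$ if $d=2$ and $\kappa=2$ if $d=3$.
\end{proposition}

\begin{proof}
The principal parts of the resolvent map into the root subspaces, so $\phi$ is
entire. Its behaviour for $\Re z\le0$ follows from dissipativity. With
$K=(A-1)^{-1}\in\Sch_{2d}$ we have $(A+z-1)^{-1}=K(1+zK)^{-1}$. By \eqref{det1}
with $2d$ in place of $d$, the function $\phi$ is a quotient of entire functions
of order at most $2d$. Hence its own order is at most $2d$.

Let $\theta_0<\pi/2$ be so large that $k=\pi/(2\theta_0)<\kappa$. The function
$f(w)=D(w^{1/k},\alpha)$ is holomorphic near $\{\Re w\ge0,\ |w|\ge1\}$, and on
this set $\log|f(w)|\le C|w|^{\kappa/k}$. Carleman's formula
\cite[Sec.~3.7]{Ti}, with the non-negative sum over the zeros dropped, gives
\[
\frac1{\pi r}\int_{-\pi/2}^{\pi/2}\log|f(r\ee^{\ii\theta})|\cos\theta\dd\theta
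\ge-C-\frac1{2\pi}\int_1^r\Bigl(\frac1{y^2}-\frac1{r^2}\Bigr)
\log|f(\ii y)f(-\ii y)|\dd y .
\]
The right-hand side is at least $-Cr^{\kappa/k-1}$. Combining this with
\eqref{DN}, we obtain, for $\theta_1<\theta_0$ and large $R$,
\[
\int_{-\theta_1}^{\theta_1}\log N(R\ee^{\ii\theta},\alpha)\dd\theta
\le CR^\kappa .
\]
Now apply \eqref{RN} and the sub-mean value inequality for $\log|\phi|$ on discs
of radius $c|z|$. This proves \eqref{type} in every sector
$|\arg z|\le\theta_2<\pi/2$. Choose $\theta_2$ so that the two sectors
$\theta_2\le\pm\arg z\le\pi/2$ have opening less than $\pi/(2d)$. The
Phragm\'en--Lindel\"of principle extends \eqref{type} to them.
\end{proof}

\section{Completeness of root vectors}\label{S:complete}

\subsection{Non-real damping parameter}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Let $\alpha\notin\R$ and $\theta_0=\frac12|\arg\alpha|$. By \eqref{range}, for
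$s\in S(\theta_0)$ the numerical range of $M(s)$ lies in the sector
$|\arg w|\le\theta_0$, which has positive distance from $1/\alpha$. Hence $N$ is
bounded in $S(\theta_0)$. For $\alpha=0$ the same is true with
$\theta_0=\pi/4$. By \eqref{RN}, a defect function is polynomially bounded on
the rays $\arg z=\pm\theta_0/2$. These rays divide the right half-plane into
three sectors of opening less than $\pi/2$. By Proposition~\ref{P:type} and the
Phragm\'en--Lindel\"of principle, $\phi$ is a polynomial. It tends to $0$ at
$-\infty$, so $\phi=0$.
\end{proof}

\subsection{Real damping parameter}
For $s>0$ the operator $M(s)$ is compact, self-adjoint and non-negative. For
$\alpha>0$ and $n\in\mathbb N$, put
\[
E_n(\alpha)=\{s\in[n,n+1]\mid\dist(1/\alpha,\sigma(M(s)))<\ee^{-\sqrt n}\}.
\]
We call $\alpha$ \emph{tame} if $|E_n(\alpha)|\le n^{-7}$ for all large $n$,
where $|\cdot|$ is the Lebesgue measure.

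\begin{lemma}\label{L:tame}
The positive numbers that are not tame form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $a>0$ and let $X_n=\{x\ge a\mid |E_n(1/x)|>n^{-7}\}$. Let $n$ be so large
that $\delta_n=\ee^{-\sqrt n}<a/2$. By \eqref{Mbounds}, for $s\in[n,n+1]$ the
operator $M(s)$ has at most $Cn^{d-1}$ eigenvalues above $a/2$. Suppose that
$x_1,\dots,x_p\in X_n$ have mutual distances at least $2\delta_n$. Then each $s$
lies in at most $Cn^{d-1}$ of the sets $E_n(1/x_i)$, so $pn^{-7}\le Cn^{d-1}$.
Hence $X_n$ is covered by $Cn^{d+6}$ intervals of length $4\delta_n$. Since
$\sum_nn^{d+6}\delta_n^t<\infty$ for every $t>0$, the set $\limsup X_n$ has
dimension zero. Finally, let $a\to0$.
\end{proof}

\begin{lemma}\label{L:axis}
If $\alpha$ is tame, then every defect function satisfies
$\log|\phi(x)|\le C(1+\sqrt x)$ for $x\ge0$.
\end{lemma}

\begin{proof}
Let $n$ be large and let $P$ be the Taylor polynomial of $s\mapsto\phi(s+1)$ at
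$s=n$ of degree $n^3$. By \eqref{type} and Cauchy's estimate on a circle of
radius $2$,
\[
|\phi(s+1)-P(s)|\le\ee^{Cn^2}2^{-n^3}\le1,\qquad s\in[n,n+1].
\]
Let $m$ be the maximum of $|P|$ on this interval. Markov's inequality gives
$|P'|\le2n^6m$ there, so $|P|\ge m/2$ on a subinterval of length $n^{-6}/4$.
This subinterval contains a point outside $E_n(\alpha)$. At such a point
$N\le C\ee^{\sqrt n}$, because $M(s)$ is self-adjoint. By \eqref{RN},
$m\le Cn^3\ee^{\sqrt n}$.
\end{proof}

Let $\alpha$ be tame and let $\phi$ be a defect function. For suitable $c$ and
$C$, the subharmonic function
\begin{equation}\label{U}
U(z)=\log^+\bigl|c\,\phi(z)\,\ee^{-C\sqrt z}\bigr|,\qquad\Re z\ge0,
\end{equation}
vanishes on the imaginary axis and on the positive real axis. To prove that
$\phi=0$, it suffices to show that $U=0$. Indeed, $\phi$ then has order at most
$1/2$ and is bounded on the imaginary axis. It is therefore bounded, hence
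constant, hence zero.

\begin{proposition}\label{P:two}
If $d=2$ and $\alpha$ is tame, then $\alpha\notin\mathcal C$.
\end{proposition}

\begin{proof}
The function $U$ vanishes on the boundary of each of the two quadrants and is
$O(|z|^{3/2})$. By the Phragm\'en--Lindel\"of principle, $U=0$.
\end{proof}

With Lemma~\ref{L:tame}, this proves Theorem~\ref{T:main}(2) for $d=2$.

\subsection{Three dimensions}
Now let $d=3$ and let $\mu$ be rectifiable. The bound \eqref{type} still allows
$U$ to grow like $|\Im z^2|$. The next lemma is the geometric input that
excludes this. We write $\Im K=(K-K^*)/2\ii$.

\begin{lemma}\label{L:diss}
For every $\varepsilon>0$ there is a compact set $F\subset\overline\Omega$ with
$\mu(\overline\Omega\setminus F)<\varepsilon$ such that, for every
$\theta_0<\pi/2$,
\[
\Im\bigl(1_FM(s)1_F\bigr)\ge-o(1)\qquad\text{as }|s|\to\infty,\quad
0\le\arg s\le\theta_0 .
\]
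\end{lemma}

\begin{proof}
\emph{Choice of $F$.} Let $\Sigma_1,\Sigma_2,\dots$ be the graphs carrying
$\mu$. By \eqref{growth}, $\mu$ vanishes on sets of zero area. Rademacher's
theorem, Egorov's theorem and inner regularity give disjoint compact sets
$F_0\subset\partial\Omega$ and $F_i\subset\Omega\cap\Sigma_i$, $1\le i\le p$,
with two properties. Their union $F$ satisfies
$\mu(\overline\Omega\setminus F)<\varepsilon$, and $\partial\Omega$ and
$\Sigma_i$ are differentiable uniformly on $F_0$ and $F_i$, respectively. The
sets $\partial\Omega,F_1,\dots,F_p$ have positive mutual distances. Hence there
is a function $\eta(r)\to0$, $r\to0$, such that for every $x\in F$,
\begin{equation}\label{flat}
(F\cup\partial\Omega)\cap B(x,r)\text{ lies in an open slab of width }
r\eta(r).
\end{equation}

\emph{Localization.} Let $s=R\ee^{\ii\theta}$, $g=1_Fg$ and
$u=s(L+s^2)^{-1}\tau^*g$. Dilate $\Omega$, $F$ and $u$ by the factor $R$,
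keeping their names. Then
\begin{equation}\label{weak}
\inner{\nabla u}{\nabla\varphi}+\ee^{2\ii\theta}\inner u\varphi=0
\end{equation}
for all $\varphi\in V$ vanishing near $F$. By \eqref{range}, it suffices to
prove that for each $\ell\ge1$ and all $R\ge R(\ell)$,
\begin{equation}\label{virial}
\norm u^2\le\norm{\nabla u}^2+C\ell^{-1}\norm u_{H^1}^2,
\end{equation}
with $C$ independent of $\ell$. Take real smooth functions $\chi_j$ with
$\sum\chi_j^2=1$ and $|\nabla\chi_j|+|\Delta\chi_j|\le C/\ell$, supported in
closed balls $B_j$ of radius $\ell$ with bounded overlap. Put $v_j=\chi_ju$ and
$a_j=\norm u_{H^1(B_j\cap\Omega)}$. Since
$\sum\norm{\nabla v_j}^2\le\norm{\nabla u}^2+C\ell^{-2}\norm u^2$, inequality
\eqref{virial} follows by summation from
\begin{equation}\label{local}
\norm{v_j}^2\le\norm{\nabla v_j}^2+C\ell^{-1}a_j^2 .
\end{equation}

\emph{Balls that miss $F$.} Taking $\varphi=\chi_j^2u$ in \eqref{weak}, we get
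$\norm{\nabla v_j}^2+\ee^{2\ii\theta}\norm{v_j}^2=O(a_j^2/\ell)$. Multiply by
$\ee^{-\ii\theta}$ and take the real part. This gives
$\cos\theta\,\norm{v_j}_{H^1}^2\le Ca_j^2/\ell$, which implies \eqref{local}.

\emph{Balls that meet $F$.} Let $x\in B_j\cap F$. By \eqref{flat}, the set
$(F\cup\partial\Omega)\cap B(x,3\ell)$ lies in an open slab $\Pi$ of width
$\delta=3\ell\eta(3\ell/R)$. The dilated extension operators are uniformly
bounded in $H^1$. So the H\"older and Sobolev inequalities give, for large $R$,
\[
\norm{v_j}_{L^2(\Pi\cap\Omega)}^2\le C(\delta\ell^2)^{1/2}\norm{v_j}_{L^4}^2
\le a_j^2/\ell .
\]
Let $H$ be one of the two closed half-spaces that form the complement of $\Pi$.
The convex set $H\cap B(x,3\ell)$ either misses $\overline\Omega$ or is
contained in $\Omega\setminus F$. Only the second case contributes. There $v_j$,
extended by zero, is smooth on $H$, and $h=(\Delta-\ee^{2\ii\theta})v_j$
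satisfies $\norm h_{L^2(H)}\le Ca_j/\ell$. Solve
$(\Delta-\ee^{2\ii\theta})v'=h$ in $H$ with zero boundary values. Then
$\norm{v'}_{H^1}\le\norm h/\cos\theta$, and $v''=v_j-v'$ is an $H^1$ solution of
the homogeneous equation in $H$. Its tangential Fourier transform has the form
\[
b(\xi)\ee^{-\zeta y},\qquad\zeta^2=\ee^{2\ii\theta}+|\xi|^2,\quad\Re\zeta>0,
\]
where $y$ is the distance to $\partial H$. Since $|\zeta|^2+|\xi|^2\ge1$, we
have $\norm{v''}\le\norm{\nabla v''}$. Consequently
\[
\norm{v_j}_{L^2(H)}\le\norm{\nabla v_j}_{L^2(H)}+Ca_j/\ell .
\]
Squaring, and adding the contributions of the slab and the half-spaces, we
obtain \eqref{local}.
\end{proof}

Lemma~\ref{L:diss} gives information for $\alpha$ in the upper half-plane
$\C_+$. We transfer it to real $\alpha$ by means of three facts from potential
theory in $\C$; see \cite[Theorem~4.1.9]{Ho} and \cite[Ch.~3]{Ra}.
\begin{enumerate}
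\item[(a)] A sequence of subharmonic functions that vanish at $0$ and are
locally uniformly bounded above has a subsequence $w_n$ converging in
$L^1_{\mathrm{loc}}$ to a subharmonic function $w$. Outside a polar set,
$\limsup w_n=w>-\infty$.
\item[(b)] Subharmonic functions that agree almost everywhere in $\C_+$ agree
on $\overline{\C_+}$, because $\C_+$ is not thin at any boundary point.
\item[(c)] Polar sets have Hausdorff dimension zero.
\end{enumerate}

\begin{lemma}\label{L:polar}
Let $0<\theta_0<\pi/2$ and, for large $n\in\mathbb N$, put
\[
h_n(\alpha)=\frac1{n^2}\int_0^{\theta_0}
\log N(n\ee^{\ii\theta}-1,\alpha)\dd\theta .
\]
Then $\liminf h_n(\alpha)=0$ for all real $\alpha$ outside a polar set.
\end{lemma}

\begin{proof}
For large $n$, the points $s=n\ee^{\ii\theta}-1$ lie in the upper half of a
fixed sector $S(\theta_1)$. We first show that $h_n\to0$ in $L^1(Q)$ for every
compact $Q\subset\C_+$. Choose $\alpha_1\in\C_+$ with
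$|\alpha_1|\,\norm{M(s)}\le1/4$ on $S(\theta_1)$, and an open disc
$B\Subset\C_+$ containing $Q$ and $\alpha_1$. Given $\varepsilon>0$, take $F$
from Lemma~\ref{L:diss} and write $M_F=1_FM1_F$. The constants below do not
depend on $\varepsilon$ or $\theta$.

On $B$ we have $\Im(1/\alpha)\le-c$. Thus $\Im(M_F-1/\alpha)\ge c/2$ for
$n\ge n(\varepsilon)$, and $\norm{(1-\alpha M_F)^{-1}}\le C$. We factorize
\[
1-\alpha M=(1-K(\alpha))(1-\alpha M_F),\qquad
K(\alpha)=\alpha(M-M_F)(1-\alpha M_F)^{-1}.
\]
By \eqref{Mbounds} applied to the complement of $F$, we have
$\norm{K(\alpha)}_{\Sch_3}^3\le C\sqrt\varepsilon\,n^2$. Hence \eqref{det1}
gives
\[
0\le\log N(s,\alpha)\le p(\alpha):=C(1+\sqrt\varepsilon\,n^2)
-\log|{\det}_3(1-K(\alpha))|,\qquad\alpha\in B .
\]
Since $\norm{K(\alpha_1)}\le2/3$, \eqref{det2} shows that
$p(\alpha_1)\le C(1+\sqrt\varepsilon\,n^2)$. The function $p$ is non-negative
and superharmonic in $B$. Moving $\alpha_1$ to the centre by a M\"obius map and
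using the mean value inequality, we get $\int_Qp\le Cp(\alpha_1)$. Integration
in $\theta$ yields $\limsup\int_Qh_n\le C\sqrt\varepsilon$, which proves the
claim.

Now put, again with $s=n\ee^{\ii\theta}-1$,
\[
w_n(\alpha)=\frac1{n^2}\int_0^{\theta_0}\log|D|\dd\theta,\qquad
W_n(\alpha)=\frac1{n^2}\int_0^{\theta_0}
\log\max\{|D|,\norm{D\,(1-\alpha M)^{-1}}\}\dd\theta .
\]
Both functions are subharmonic in $\C$ and vanish at $0$. By \eqref{DN}, both
are at most $C(1+|\alpha|^3)$. Moreover, $h_n=W_n-w_n$ wherever $w_n$ is finite.
By (a), along a subsequence $w_n\to w$ and $W_n\to W$. The first part of the
proof and (b) give $W=w$ on $\R$. So for real $\alpha$ outside a polar set,
along this subsequence,
\[
0\le\liminf h_n(\alpha)\le\limsup W_n(\alpha)-\limsup w_n(\alpha)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2) for $d=3$]
Let $\alpha>0$ be tame and lie outside the polar sets of Lemma~\ref{L:polar} for
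$\theta_0=\pi/2-1/j$, $j\in\mathbb N$. By Lemma~\ref{L:tame} and (c), this
excludes only a set of dimension zero. Let $U$ be given by \eqref{U}. Use
\eqref{RN} for $\theta\le\theta_0$ and \eqref{type} for $\theta\ge\theta_0$.
This gives
\[
\liminf_{n\to\infty}\frac1{n^2}\int_0^{\pi/2}U(n\ee^{\ii\theta})\dd\theta
\le\frac Cj
\]
with $C$ independent of $j$, so the lower limit is zero. The function $U$
vanishes on the boundary of the first quadrant. The Poisson formula for a
quarter disc therefore gives, for $z$ in this quadrant and $n\ge2|z|$,
\[
U(z)\le\frac{C|z|^2}{n^2}\int_0^{\pi/2}U(n\ee^{\ii\theta})\dd\theta .
\]
Hence $U=0$ in the first quadrant. The fourth quadrant is treated in the same
way, since $N(\bar s,\alpha)=N(s,\alpha)$. Thus all defect functions vanish.
\end{proof}

\begin{remark}
Theorem~\ref{T:main} remains true if $L$ is replaced by $L+b\tau^*\tau$ with
$b\ge0$. This includes the condition $\partial_\nu u+u+\alpha u_t=0$ of
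\cite{AK}. One adds $b\norm{\tau u}^2$ to $\norm{\nabla u}^2$ in the norms and
in \eqref{range}. Lemma~\ref{L:diss} is unaffected, because by the resolvent
identity $M(s)$ changes by $O(1/|s|)$ in norm.
\end{remark}

\section{Polygons}\label{S:polygon}

\subsection{Disappearing solutions}\label{S:ursell}
Let $K_\omega=\{0<\varphi<\omega\}$ be a sector in polar coordinates
$(r,\varphi)$, with $0<\omega<2\pi$. For $\alpha>0$, consider
\begin{equation}\label{sector}
\Delta u=u\ \text{ in }K_\omega,\qquad\partial_\nu u=\alpha u\ \text{ on }
\partial K_\omega .
\end{equation}
Suppose that $m=2k+1$, $m\omega\le\pi$ and $\alpha=\sin(m\omega/2)$. Put
$z_j=(j+\frac12)\omega$ and define non-zero numbers $c_j$, $|j|\le k$, by
\[
c_0=1,\qquad c_{-j}=c_j,\qquad
c_{j+1}=c_j\,\frac{\sin z_j-\alpha}{\sin z_j+\alpha}\quad(0\le j<k).
\]
Ursell's solution \cite{Ur} of \eqref{sector} is
\[
\Psi=\sum_{|j|\le k}c_j\,\ee^{-r\cos(z_j-\varphi)} .
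\]
Indeed, on the side $\varphi=0$, the operator $\partial_\nu-\alpha$ multiplies
the $j$-th term by $\sin z_j-\alpha$. The term $j=k$ gives zero, and the terms
$j$ and $-1-j$ cancel for $0\le j<k$. The other side follows by symmetry.

Assume that $m\omega<\pi$, and let $f$ be smooth with $f=0$ on
$[\varepsilon,\infty)$. The same cancellation shows that
\begin{equation}\label{corner}
u(t,\cdot)=\sum_{|j|\le k}c_j\,f\bigl(t+r\cos(z_j-\varphi)\bigr)
\end{equation}
solves the wave equation in $K_\omega$ with $\partial_\nu u+\alpha u_t=0$. In
the sector, $\cos(z_j-\varphi)\ge\cos(m\omega/2)>0$. So for $t\ge0$ the solution
is supported in $r\le C\varepsilon$, and it vanishes for $t\ge\varepsilon$. It
is non-zero for suitable $f$, since the arguments of $f$ are distinct at a
generic point. For small $\varepsilon$ it is a solution in any domain with a
corner of angle $\omega$. By Lemma~\ref{L:disappear},
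$\mathcal U\subset\mathcal C$.

\begin{proof}[Proof of Proposition~\ref{P:dense}]
Let $Z=\{\alpha_1,\alpha_2,\dots\}$. On the upper side of the square
$(-2,2)\times(-4,0)$, erect isosceles teeth with bases $[2^{-j},2^{1-j}]$ and
apex angles $2\arcsin\alpha_j$. Their slopes are bounded, so the resulting
domain is Lipschitz. Use \eqref{corner} with $k=0$ at each apex, and apply
Lemma~\ref{L:disappear}.
\end{proof}

Next, let $\Omega$ be an equilateral triangle of height $h$. The distances
$d_1,d_2,d_3$ to its sides satisfy $d_1+d_2+d_3=h$. For
$f\in C_c^\infty((0,h))$, put
\begin{equation}\label{triangle}
u=\sum_{j=1}^3\bigl(f(t+d_j)-3f(t+h-d_j)\bigr),\qquad t\ge0 .
\end{equation}
On the side $d_1=0$ we have $\partial_\nu d_1=-1$,
$\partial_\nu d_2=\partial_\nu d_3=\frac12$ and $d_2=h-d_3$. Hence on this side
\[
(\partial_\nu+\partial_t)u=-6f'(t+h)
+\bigl(\tfrac32-\tfrac32\bigr)\bigl(f'(t+d_2)+f'(t+d_3)\bigr)=0 .
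\]
Thus \eqref{triangle} is a solution for $\alpha=1$, and it vanishes for
$t\ge h$. It is non-zero for suitable $f$, as its value at the centre shows.
Therefore $\pm1\in\mathcal C$.

By Theorem~\ref{T:main}(1) and Proposition~\ref{P:two},
Theorem~\ref{T:polygon} will follow once we show that all remaining $\alpha>0$
are tame.

\subsection{Bounded solutions in a sector}
The eigenvalues of the Robin Laplacian in a sector were determined by Komech,
Merzon and Zhevandrov \cite{KMZ}. The angles that admit a bounded solution for
$\alpha=1$ were found by Pankrashkin \cite{Pan}. The next lemma is essentially a
restatement of these results. We include a short proof of the form we need, by
the method of Malyuzhinets \cite{Mal}.

\begin{lemma}\label{L:sector}
Let $u\ne0$ be a bounded weak solution of \eqref{sector}.
\begin{enumerate}
\item If $\alpha\le1$, then $\alpha=\sin(m\omega/2)$ for an odd $m$ with
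$m\omega\le\pi$, and $u$ is a multiple of $\Psi$.
\item If $\alpha>1$, then $u$ does not decay exponentially as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u$ is real and $u(r,\omega-\varphi)=\pm u(r,\varphi)$. It is
H\"older continuous up to the vertex \cite{Ni}. Rescaled Schauder estimates then
give $|\nabla u|\le C(1+r^{\delta-1})$ for some $\delta>0$. For
$\varphi\in[0,\omega]$ and $|\Re z-\varphi|<\pi/2$, put
\[
\Phi(z)=\int_0^\infty\ee^{-r\cos(z-\varphi)}
\bigl(r^{-1}\partial_\varphi u+\sin(z-\varphi)\,u\bigr)\dd r .
\]
By Green's formula for $u$ and $\ee^{-r\cos(z-\varphi)}$, the integral does not
depend on $\varphi$. So $\Phi$ is holomorphic for
$-\pi/2<\Re z<\omega+\pi/2$, and $\Phi(\omega-z)=\mp\Phi(z)$. Taking
$\varphi=\Re z$, we see that $\Phi$ is bounded in the strip
$\Pi=\{0\le\Re z\le\omega\}$. Taking $\varphi=0$, we get
\begin{equation}\label{Phi}
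\Phi(z)=(\sin z-\alpha)g(z),\qquad
g(z)=\int_0^\infty\ee^{-r\cos z}u(r,0)\dd r,\qquad|\Re z|<\frac\pi2 .
\end{equation}
If $\Phi=0$, then $u$ has zero Cauchy data on one side and vanishes. Hence
$\Phi\ne0$, and $\Phi$ determines $u$. As $g$ is even,
\begin{equation}\label{shift}
(\alpha-\sin z)\Phi(z+\omega)=\mp(\alpha+\sin z)\Phi(z),\qquad
|\Re z|<\frac\pi2 .
\end{equation}

We find the zeros of $\Phi$ in $\Pi$. Write $z=x+\ii y$ and
$b(y)=\arctan(\alpha^{-1}\sinh y)$. Let $p$ be the bounded harmonic function in
$\Pi$ equal to $-b(y)$ for $x=0$ and to $b(y)$ for $x=\omega$. Let $h$ be
holomorphic with $\Im h=p$. By symmetry, $h$ is real on $[0,\omega]$ and
$h(\omega-z)=h(z)$. As $|y|\to\infty$, the difference
$p-(\pi x/\omega-\pi/2)\operatorname{sgn}y$ tends to zero together with its
gradient. Thus $\Re h=-\pi|y|/\omega+o(|y|)$.

By \eqref{Phi} and the symmetry of $\Phi$, the function $\Phi\ee^{-h}$ is real
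on both boundary lines of $\Pi$. By reflection it extends to an entire
$2\omega$-periodic function of size at most $\exp(\pi|y|/\omega+o(|y|))$. It is
therefore a real combination of $1$, $\ee^{\ii\pi z/\omega}$ and
$\ee^{-\ii\pi z/\omega}$. Being real on $[0,\omega]$, it has the form
$a_0+a_1\cos(\pi z/\omega)$. The symmetry of $\Phi$ now gives
\begin{equation}\label{parity}
\Phi=a_0\ee^{h}\ \text{ for odd }u,\qquad
\Phi=a_1\ee^{h}\cos(\pi z/\omega)\ \text{ for even }u .
\end{equation}
So the only possible zero in $\Pi$ is $\omega/2$, and it occurs only for even
$u$.

Let $\sin\zeta=\alpha$ with $0<\Re\zeta\le\pi/2$. If $\alpha>1$, assume for
contradiction that $u$ decays exponentially. In every case \eqref{Phi} gives
$\Phi(\zeta)=0$. This is immediate for $\alpha<1$. For $\alpha=1$ it follows
from $|g(x)|\le C/\cos x$, and for $\alpha>1$ from the boundedness of $g$.

For $0\le\Re z<\pi/2$ we have $\alpha+\sin z\ne0$. So by \eqref{shift},
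$\Phi(z+\omega)=0$ implies $\Phi(z)=0$. Starting from $\zeta$, we reach a zero
$\zeta-k\omega\in\Pi$ with an integer $k\ge0$. Hence $u$ is even and
$\zeta=(k+\frac12)\omega$. This is impossible for $\alpha>1$, where $\zeta$ is
not real. For $\alpha\le1$ it gives the stated value of $\alpha$, and by
\eqref{parity} the space of solutions is spanned by $\Psi$.
\end{proof}

\subsection{Robin eigenfunctions on large polygons}
For $s>0$, the positive eigenvalues of $M(s)$ are the numbers $1/\beta$ for
which
\begin{equation}\label{steklov}
\Delta u=s^2u\ \text{ in }\Omega,\qquad\partial_\nu u=\beta su\ \text{ on }
\partial\Omega
\end{equation}
has a non-zero solution. In this subsection we consider sequences $s\to\infty$,
$\beta\to\alpha>0$ and real solutions $u$, and we omit the index. After dilation
and normalization,
\begin{equation}\label{dilated}
\Delta u=u\ \text{ in }s\Omega,\qquad\partial_\nu u=\beta u\ \text{ on }
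\partial(s\Omega),\qquad\max|u|=1 .
\end{equation}
These functions are uniformly H\"older continuous and bounded in
$H^1_{\mathrm{loc}}$. So along a subsequence their translates converge locally
uniformly to weak solutions in the limiting domains. The mean value formula for
$\Delta u=u$ gives
\begin{equation}\label{interior}
|u|\le C\exp\bigl(-\tfrac12\dist(\cdot,\partial(s\Omega))\bigr).
\end{equation}

Let $\rho$ be the distance to the set of vertices of $s\Omega$. For an edge $e$,
choose coordinates in which $e=[0,\ell]\times\{0\}$ and $y$ points inwards. Put
$t=\min\{x,\ell-x\}$ and $W_e=\{0\le y\le\eta t\}$. We fix $\eta>0$, depending
only on $\Omega$, so small that the triangles $\{0<y<3\eta t\}$ are disjoint
subsets of $s\Omega$ on which $y$ is the distance to the boundary.

\begin{lemma}\label{L:edges}
Let $\alpha\ge1$. There are uniformly bounded real solutions $f_e$ of
$f''=(1-\beta^2)f$ on the edges with the following properties.
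\begin{enumerate}
\item Where $\rho\ge C$, the function $u-f_e(x)\ee^{-\beta y}$ in $W_e$, the
function $u$ outside $\bigcup_eW_e$, and their gradients are all
$O(\ee^{-c\rho})$.
\item $\liminf\max_e\sup|f_e|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $\bigcup_eW_e$, the distance to the boundary is at least $c\rho$, so
\eqref{interior} and interior estimates apply. Fix $e$ and take a smooth cut-off
$\chi$ with bounded derivatives. We choose it supported in
$\{t\ge1,\ y\le3\eta t\}$, equal to $1$ on $\{t\ge2,\ y\le2\eta t\}$, and
independent of $y$ near $y=0$. Then $v(x)=(\chi u)(x,\cdot)$ is a bounded,
compactly supported function with values in $L^2(0,\infty)$. By
\eqref{interior},
\[
v''=(1+H)v+h,\qquad\norm{h(x)}\le C\ee^{-ct}.
\]
Here $H=-\partial_y^2$ with the condition $-\partial_yv=\beta v$ at $y=0$. This
operator has the eigenfunction $\ee^{-\beta y}$ with eigenvalue $-\beta^2$, and
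it is non-negative on the orthogonal complement.

Write $v=a(x)\ee^{-\beta y}+v^\perp$ accordingly. On the complement, the Green
function is $-(2\Lambda)^{-1}\ee^{-|x-x'|\Lambda}$ with
$\Lambda=\sqrt{1+H}\ge1$. Hence $\norm{v^\perp(x)}\le C\ee^{-ct}$, where we take
$c<1$. The coefficient $a$ is bounded and satisfies
$a''=(1-\beta^2)a+O(\ee^{-ct})$. Let $f_e$ solve the homogeneous equation with
the same Cauchy data as $a$ at $x=\ell/2$. Since $1-\beta^2\le o(1)$, variation
of constants gives
\[
|a-f_e|\le C\int_t^{\ell/2}\ee^{c(t'-t)/2}\ee^{-ct'}\dd t'\le C\ee^{-ct}.
\]
The difference $u-f_e\ee^{-\beta y}$ satisfies the same equation and boundary
condition as $u$. Local elliptic estimates therefore turn these $L^2$ bounds
into (1).

Suppose that (2) fails. Along a subsequence, $|u|\le o(1)+C\ee^{-c\rho}$. The
limit of $u$ at each vertex is then an exponentially decaying solution of
\eqref{sector}. It vanishes by Lemma~\ref{L:sector}, because $\Psi$ does not
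decay when $\alpha=1$. So $u\to0$ uniformly, contrary to \eqref{dilated}.
\end{proof}

\subsection{The remaining damping constants}

\begin{proof}[Proof of Theorem~\ref{T:polygon}]
We show that every $\alpha>0$ not found in Section~\ref{S:ursell} is tame. Let
$\beta_1(s)\le\beta_2(s)\le\cdots$ be the eigenvalues of \eqref{steklov}.

\emph{The case $\alpha<1$, $\alpha\notin\mathcal U$.} Suppose that a sequence
\eqref{dilated} exists. By \eqref{interior}, the maximum of $|u|$ is attained at
a bounded distance from the boundary. In the limit we obtain a non-zero bounded
solution of \eqref{sector} with $\omega\in\{\omega_1,\dots,\omega_J,\pi\}$. This
contradicts Lemma~\ref{L:sector}. Hence all $\beta_j(s)$ stay away from $\alpha$
for large $s$, and $\alpha$ is tame.

\emph{The case $\alpha>1$.} For any sequence \eqref{dilated}, the functions
$f_e$ are sinusoids whose frequency tends to $\sqrt{\alpha^2-1}>0$. By
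Lemma~\ref{L:edges}(2), $I=\sum_e\int_ef_e^2\ge cs$. By
Lemma~\ref{L:edges}(1),
\[
\norm u^2=\frac I{2\beta}+O(1),\qquad
\norm{\nabla u}^2\ge\sum_e\int_{W_e}|\partial_yu|^2
=\beta^2\frac I{2\beta}+O(1).
\]
Thus $\liminf\norm{\nabla u}^2/\norm u^2\ge\alpha^2>1$. Since the sequence was
arbitrary, there is $c>0$ such that all solutions of \eqref{steklov} with large
$s$ and $|\beta-\alpha|<c$ satisfy $\norm{\nabla u}^2\ge(1+c)s^2\norm u^2$.

By analytic perturbation theory \cite[Ch.~VII]{Ka}, the functions $\beta_j$ are
continuous and piecewise analytic. Differentiating the Rayleigh quotient
$(s^{-1}\norm{\nabla u}^2+s\norm u^2)/\norm{\tau u}^2$ at a corresponding
eigenfunction, we find
\[
\beta_j'(s)=-\frac{\beta_j}s\,
\frac{\norm{\nabla u}^2-s^2\norm u^2}{\norm{\nabla u}^2+s^2\norm u^2}
\le-\frac{c'}s\qquad\text{whenever }|\beta_j-\alpha|<c,
\]
with $c'>0$. So each $\beta_j$ crosses this band at most once, and contributes
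to $E_n(\alpha)$ an interval of length at most $Cn\ee^{-\sqrt n}$. By
\eqref{Mbounds}, only indices $j\le Cn$ contribute. Hence
$|E_n(\alpha)|\le Cn^2\ee^{-\sqrt n}$, and $\alpha$ is tame.

\emph{The case $\alpha=1$, $\Omega$ not an equilateral triangle.} It suffices to
exclude a sequence \eqref{dilated} with $|\beta-1|\le s^{-3}$. For such a
sequence, the functions $f_e(s\,\cdot)$ on the edges of $\Omega$ are bounded and
have second derivatives $O(1/s)$. Along a subsequence they converge in $C^1$ to
affine functions $F_e$. By Lemma~\ref{L:edges}(2), these are not all zero.

Let $P$ be a vertex with angle $\omega$ and edges $e,e'$, both parametrized by
the distance from $P$. Along a further subsequence, $u$ converges near this
vertex to a bounded solution $u_P$ of \eqref{sector}. By Lemma~\ref{L:edges}(1),
its boundary values tend to $F_e(0)$ and $F_{e'}(0)$ at infinity on the two
sides. Call $P$ \emph{resonant} if $\pi/\omega$ is an odd integer. If $P$ is not
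resonant, then $u_P=0$ by Lemma~\ref{L:sector}, and so
\begin{equation}\label{dirichlet}
F_e(0)=F_{e'}(0)=0 .
\end{equation}

If $P$ is resonant, then $u_P$ is a multiple of the symmetric function $\Psi$,
so $F_e(0)=F_{e'}(0)$. Near $e$ we have $\Psi=c_k\ee^{-y}+O(\ee^{-cr})$, and
this expansion may be differentiated; the same holds near $e'$. Fix a small
$\varepsilon>0$. Cut the corner off $s\Omega$ by the dilate of a fixed polygonal
arc that crosses $W_e$ and $W_{e'}$ along $x=\varepsilon s$. Apply Green's
formula to $u$ and $\Psi$ in the part cut off. The two sides contribute
$(\beta-1)\int u\Psi=O(s^{-2})$. By Lemma~\ref{L:edges}(1), the arc contributes
\[
\frac{c_k}{1+\beta}\bigl(f_e'(\varepsilon s)+f_{e'}'(\varepsilon s)\bigr)
+O(\ee^{-cs}).
\]
The sum is zero and $c_k\ne0$. Multiplying by $s$ and passing to the limit, we
obtain
\begin{equation}\label{kirchhoff}
F_e(0)=F_{e'}(0),\qquad F_e'(0)+F_{e'}'(0)=0 .
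\end{equation}

A resonant angle is at most $\pi/3$, and the only polygon with all angles at
most $\pi/3$ is the equilateral triangle. So $\Omega$ has a non-resonant vertex.
The non-resonant vertices divide $\partial\Omega$ into arcs. By
\eqref{kirchhoff}, on each arc the $F_e$ form a single affine function of arc
length. By \eqref{dirichlet}, it vanishes at both ends. Hence all $F_e$ vanish,
which is a contradiction.

This determines $\mathcal C$. The last assertion of the theorem follows from
\eqref{corner}, \eqref{triangle} and Lemma~\ref{L:disappear}.
\end{proof}

\end{document}
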